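\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\operatorname{Leb}}

\numberwithin{equation}{section}

\begin{document}
\title{Stochastic stability of short-range spin glasses\\ with arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coupling distributions that make the Edwards-Anderson (EA) model stochastically stable, whatever the volumes and boundary conditions, are determined. Leaving aside the model with zero couplings, and at any positive temperature, all limiting Random Overlap Structures (ROSt's) of the edge overlap are stable if and only if the coupling distribution has infinite support. No density, symmetry, moment or translation invariance is required, and both metastate overlaps and overlaps of the whole finite system are covered. For each finitely supported distribution, such as $\pm J$, volumes and boundary conditions with an unstable limit are constructed. One consequence of stability is shown to survive, in a stronger form, for every non-degenerate distribution: a limiting ROSt has either one state or at least polynomially many. This extends a theorem of Newman and Stein to the $\pm J$ model and makes it quantitative.
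\end{abstract}

\section{Introduction}

We consider the Edwards-Anderson spin glass and ask how its overlap structure depends on the law of the disorder. On a finite graph $(V,E)$, typically a piece of $\Z^d$, the Hamiltonian is
\begin{equation}
H_J(\sigma)=-\sum_{e\in E}J_e\sigma_e\ ,\qquad \sigma_e=\sigma_x\sigma_y\ \text{ for } e=\{x,y\}\ ,
\end{equation}
where $\sigma\in\{-1,+1\}^V$. The {\it couplings} $J_e$ are independent with a common law $\nu$, on which we place no standing assumption. A {\it boundary condition} is a probability measure $\pi$ on the spins of a set $\partial\subset V$. The {\it Gibbs measure} is
\begin{equation}
\label{eqn: gibbs}
G_J(\sigma)=\frac{\pi(\sigma_\partial)\,e^{-\beta H_J(\sigma)}}{Z_J}\ ,\qquad 0<\beta<\infty\ .
\end{equation}

The overlaps of replicas drawn from $G_J$ form a random matrix, called a Random Overlap Structure (ROSt). It is {\it stochastically stable} if its law is unchanged when the states are reweighted by a Gaussian field whose covariance is the overlap. The notion is due to Aizenman and Contucci \cite{AC}. For Gaussian couplings it was established on average over $\beta$ in \cite{CG}, and at points of differentiability of the free energy in \cite{ArCh}. Arguin and Damron \cite[Theorem 4.3]{AD} proved it at every $\beta$ for the ROSt of a periodic metastate, when $\nu$ is continuous with support $\R$. They note that continuous laws of bounded support can also be treated. Related identities for continuous laws were obtained in \cite{ANS} by differentiating in one coupling. Read \cite{Read}, building on \cite{NRS} and working with mixed $p$-spin interactions, proved stability of the entire metastate at fixed disorder. He also deduced Poisson-Dirichlet weights for countable mixtures of pure states.

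These arguments move couplings by small amounts, which is not possible within the support of a discrete law. To our knowledge, stability was not known for any discrete $\nu$. Our main result, Theorem \ref{thm: main}, identifies the exact condition. If $\nu$ has infinite support, then every limiting ROSt is stable, at every $\beta$, for all graphs of bounded degree and all boundary conditions independent of the couplings. This includes laws with atoms, singular laws, unbounded integer-valued laws, and laws with no moments. The overlap may be taken over any growing set of edges, so the result applies to both constructions of a ROSt discussed in \cite{AD}, and to metastates that are not translation covariant. Conversely, if $\nu\neq\delta_0$ has finite support, then the statement is false in every dimension and at every $\beta$.

The positive part rests on two facts. Averaged Gibbs expectations hardly depend on the couplings of a few randomly chosen edges, so long as their values stay in the support of $\nu$. They are also analytic in each $\tanh\beta J_e$ on a disc of radius larger than one. An infinite support therefore forces the same insensitivity for all real values. A finite support imposes only finitely many conditions, and the counterexample is designed to satisfy them.

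The main application of stability in \cite{AD} is the theorem of Newman and Stein \cite{NS} that a Gibbs state in the metastate cannot be a non-trivial finite mixture of incongruent pure states. In Theorem \ref{thm: power} we prove more, for every $\nu$ that is not a point mass. Unless the ROSt is trivial, the number of macroscopically distinct states needed to carry all but $\delta$ of the weight is at least a power of $1/\delta$. This holds for the $\pm J$ model with periodic boundary conditions.

Two questions are not settled here. Our counterexample uses volumes with a large boundary, so it does not decide whether the $\pm J$ model on the torus is stochastically stable. We also prove nothing about ultrametricity.

Section \ref{sec: df} gives the definitions and Section \ref{sec: prelim} three finite-volume lemmas. The results are stated in Section \ref{sec: results}, and the two longer proofs are in Sections \ref{sec: proof main} and \ref{sec: proof power}.

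\section{Definitions}
\label{sec: df}

\subsection{Systems and metastates}

Fix $\beta$, $\nu$ and an integer $D$. A {\it system} consists of
\begin{itemize}
\item a finite graph $(V,E)$ with degrees at most $D$;
\item a set $\partial\subset V$, possibly empty, such that every edge has an endpoint outside $\partial$;
\item a boundary condition $\pi$, which may be random but is independent of $J$;
\item a non-empty set $W\subset E$, the {\it window}.
\end{itemize}
Free, fixed and periodic boundary conditions on subsets of $\Z^d$ are special cases. We write $\langle F\rangle_J$ for the average of a function $F(\sigma^1,\dots,\sigma^s)$ over independent replicas drawn from $G_J$. The symbol $\E$ averages all remaining randomness. The edge overlap in the window is
\[
R^W(\sigma,\sigma')=\frac1{|W|}\sum_{e\in W}\sigma_e\sigma'_e\ .
\]

Let $\Lambda_n\to\Z^d$, meaning that each finite set is eventually contained in $\Lambda_n$, and choose boundary conditions as above. Along a subsequence, the joint law of the couplings and an infinite sequence of replicas converges to a measure
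\[
M=\nu(dJ)\int\kappa_J(d\Gamma)\ \Gamma^{\otimes\N}\ ,
\]
where $\nu(dJ)$ denotes the product law. The kernel $\kappa_J$ is a {\it metastate}, and it is carried by the Gibbs states for $J$; see \cite{AW} and \cite[Section 2.1]{AD}. We call it {\it periodic} if the finite systems are tori. In that case $M$ is translation invariant. By the ergodic theorem, the overlaps in growing cubes then converge $M$-almost surely to a limit $R$.

\subsection{Random Overlap Structures}

A ROSt is a random positive semi-definite $\N\times\N$ matrix with unit diagonal whose law is invariant under simultaneous finite permutations of rows and columns. By the Dovbysh-Sudakov theorem \cite{DS}, its off-diagonal entries have the law of $(v^l\cdot v^{l'})_{l\neq l'}$, where the $v^l$ are i.i.d.\ samples from a random probability measure $\mu$ on the unit ball of a Hilbert space. This {\it sampling measure} is determined by the matrix up to an isometry \cite{PanDS}.

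\begin{df}
Let $\ell$ be a centered Gaussian field with covariance $v\cdot v'$, independent of $\mu$. For $\lambda>0$, let $\Phi_\lambda$ send the law of the ROSt with sampling measure $\mu$ to the law of the one with sampling measure
\begin{equation}
\label{eqn: cavity}
\frac{e^{\lambda\ell(v)-\frac{\lambda^2}2\|v\|^2}\mu(dv)}{\mu\big(e^{\lambda\ell(v)-\frac{\lambda^2}2\|v\|^2}\big)}\ .
\end{equation}
A ROSt is {\it stochastically stable} if its law is fixed by $\Phi_\lambda$ for every $\lambda>0$.
\end{df}

We use the following theorem of Arguin and Chatterjee \cite[Theorem 1.4]{ArCh}: {\it each $\Phi_\lambda$ is continuous for convergence in law of the finite submatrices.}

Every system defines a ROSt $Q^W=\{R^W(\sigma^l,\sigma^{l'})\}$, whose law is averaged over $J$ and $\pi$. Its sampling measure is the image of $G_J$ under $\sigma\mapsto(\sigma_e/\sqrt{|W|})_{e\in W}$.

\begin{df}
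A {\it limiting ROSt} is a limit in law of $Q^{W_n}$ along a sequence of systems with $|W_n|\to\infty$.
\end{df}

Taking $W_n$ to be the set of all edges gives the overlap of the whole system. For a metastate, take finite edge sets $W_m$ with $|W_m|\to\infty$ such that $(J,Q^{W_m})$ converges in law under $M$ to a pair $(J,Q)$. Such sets exist by compactness. We write $Q_J$ for the conditional law of $Q$ given $J$. By a diagonal argument, $(J,Q)$ is also the limit of $(J,Q^{W_m})$ in suitable finite volumes $\Lambda_{n(m)}$, so $Q$ is a limiting ROSt. For a periodic metastate and cubic windows, $Q_J$ is the ROSt studied in \cite{AD}.

\section{Preliminary results}
\label{sec: prelim}

The first lemma takes over the role that ergodicity of the couplings plays in \cite{AD}. It is a standard consequence of the Efron-Stein decomposition \cite{ES}; compare \cite{GP}.

\begin{lem}
\label{lem: clue}
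Let $f$ be a function of the couplings with $|f|\leq1$. Let $T\subset E$ be a random set, independent of $J$, with $\prob(e\in T)\leq p$ for every edge $e$. Then
\[
\E\big(\E[f\,|\,T,J_T]-\E f\big)^2\leq p\ .
\]
\end{lem}
\begin{proof}
Write the orthogonal decomposition $f=\sum_{S\subset E}f_S$, for which $\E[f|J_T]=\sum_{S\subset T}f_S$ when $T$ is fixed. The left side equals $\sum_{S\neq\emptyset}\prob(S\subset T)\,\E f_S^2$, which is at most $p\Var f$.
\end{proof}

\begin{lem}
\label{lem: analytic}
Let $x\notin\partial$ be an endpoint of the edge $e$, and suppose that the other couplings at $x$ are at most $K$ in absolute value. Let $F$ be a function of $s$ replicas with $|F|\leq1$. There are $r>1$ and $C<\infty$, depending only on $\beta,D,K,s$, such that $\langle F\rangle_J$, as a function of $t=\tanh\beta J_e$, extends analytically to the disc $|t|<r$ and is bounded there by $C$.
\end{lem}
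\begin{proof}
Let $\langle\cdot\rangle^\circ$ be the Gibbs average with $J_e$ set to zero. Since $e^{\beta J_e\sigma_e}=(1+t\sigma_e)\cosh\beta J_e$,
\[
\langle F\rangle_J=\frac{\big\langle F\prod_{l\leq s}(1+t\sigma^l_e)\big\rangle^\circ}{\big(1+t\langle\sigma_e\rangle^\circ\big)^s}\ .
\]
Conditioning on all spins other than $\sigma_x$ gives $|\langle\sigma_e\rangle^\circ|\leq\rho:=\tanh(\beta DK)<1$. Take $r>1$ with $r\rho<1$, and $C=\big((1+r)/(1-r\rho)\big)^s$.
\end{proof}

In the rest of the paper, $e_1,e_2,\dots$ are independent uniform samples from $W$, independent of everything else. For a function $X$ of the spins, $\langle\cdot\rangle^{X}$ is the replica average for the probability measure proportional to $e^{X}G_J$. Let $g_e$ and $g_i$ be independent standard Gaussian variables, and set
\[
X_W(\sigma)=\frac1{\sqrt{|W|}}\sum_{e\in W}g_e\sigma_e\ ,\qquad X_k(\sigma)=\frac1{\sqrt k}\sum_{i\leq k}g_i\sigma_{e_i}\ .
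\]
Reweighting by $e^{\lambda X_W}$ applies $\Phi_\lambda$ to $Q^W$. The next lemma shows that a bounded number of edges is enough to imitate it.

\begin{lem}
\label{lem: gauss}
For fixed $J$ and $\pi$, and any function $F$ of $s$ replicas with $|F|\leq1$,
\[
\big|\E\langle F\rangle^{\lambda X_W}-\E\langle F\rangle^{\lambda X_k}\big|\leq\frac{2s^2\lambda^2e^{8\lambda^2}}{\sqrt k}\ .
\]
\end{lem}
\begin{proof}
Condition on $e_1,\dots,e_k$, and let $\E_g$ average over the Gaussian variables. The covariances of $X_W$ and $X_k$ differ by
\[
\Delta_{ll'}=R^W(\sigma^l,\sigma^{l'})-\frac1k\sum_{i\leq k}\sigma^l_{e_i}\sigma^{l'}_{e_i}\ ,
\]
which vanishes for $l=l'$. Put $X=\lambda(\sqrt u\,X_W+\sqrt{1-u}\,X_k)$ for $0<u<1$. Gaussian integration by parts gives
\[
\frac{d}{du}\E_g\langle F\rangle^{X}=\lambda^2\,\E_g\Big\langle F\Big(\sum_{l<l'\leq s}\Delta_{ll'}-s\sum_{l\leq s}\Delta_{l,s+1}+\frac{s(s+1)}2\Delta_{s+1,s+2}\Big)\Big\rangle^{X}\ .
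\]
In absolute value this is at most $2s^2\lambda^2\,\E_g\langle|\Delta_{12}|\rangle^X$. By Jensen's inequality $\langle e^X\rangle_J^{-2}\leq\langle e^{-2X}\rangle_J$, so
\[
\E_g\langle|\Delta_{12}|\rangle^X\leq\Big\langle|\Delta_{12}|\ \E_g\,e^{X(\sigma^1)+X(\sigma^2)-2X(\sigma^3)}\Big\rangle_J\leq e^{8\lambda^2}\langle|\Delta_{12}|\rangle_J\ .
\]
For fixed replicas, $\Delta_{12}$ is centered with variance at most $1/k$ under the choice of the edges. Average over the edges and integrate in $u$.
\end{proof}

\section{Main Results}
\label{sec: results}

\subsection{Stability of the EA model}

We begin with a finite-volume form of the local stability of \cite[Theorem 4.1]{AD}. The new values of the couplings need not lie in the support of $\nu$. For $h\in\R^k$, let $J[h]$ be obtained from $J$ by setting $J_{e_i}=h_i$ for $i=1,\dots,k$ in turn.

\begin{thm}[Local Stability]
\label{thm: ls}
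Suppose that $\nu$ has infinite support. Consider systems with $|W_n|\to\infty$, and functions $F_n$ of $s$ replicas with $|F_n|\leq1$. For every $k$ and every $h\in\R^k$,
\[
\lim_{n\to\infty}\Big(\E\langle F_n\rangle_{J[h]}-\E\langle F_n\rangle_J\Big)=0\ .
\]
\end{thm}
\begin{proof}
For each edge $e$, choose an endpoint outside $\partial$ and let $S(e)$ be the set of edges at that endpoint. Put $T=\bigcup_{i\leq k}S(e_i)$. A given edge belongs to $T$ with probability at most $2Dk/|W_n|$. Fix $K>0$, and let $A$ be the event that
\begin{itemize}
\item the sets $S(e_1),\dots,S(e_k)$ are disjoint, and
\item $|J_e|\leq K$ for all $e\in T\setminus\{e_1,\dots,e_k\}$.
\end{itemize}
The degrees are bounded, so
\begin{equation}
\label{eqn: A}
\limsup_{n\to\infty}\prob(A^c)\leq kD\,\nu\big([-K,K]^c\big)\ .
\end{equation}
Let $f_n(J)$ be the average of $\langle F_n\rangle_J$ over $\pi$. It is defined for all real couplings. Set
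\[
\psi_n(h)=\E\Big[1_A\,\big(f_n(J[h])-\E f_n\big)\Big]\ .
\]

When the $e_i$ are distinct, $J[h]$ has the law of $J$ conditioned on $J_{e_i}=h_i$ for all $i$. The event $A$ depends only on the sampled edges and on the other couplings in $T$. Hence Jensen's inequality and Lemma \ref{lem: clue} give
\[
\int\psi_n(h)^2\,\nu^{\otimes k}(dh)\leq\frac{2Dk}{|W_n|}\ .
\]
The partial derivatives of $\psi_n$ are bounded by $2s\beta$. It follows that $\psi_n(h)\to0$ at every point of $(\supp\nu)^k$.

We now free the coordinates one at a time. Suppose that $\psi_n(h)\to0$ whenever $h_1,\dots,h_{i-1}\in\R$ and $h_i,\dots,h_k\in\supp\nu$, and fix all coordinates of such an $h$ except the $i$-th. On $A$, Lemma \ref{lem: analytic} applies to the edge $e_i$ and the couplings $J[h]$. Thus the $\psi_n$ are uniformly bounded analytic functions of $t=\tanh\beta h_i$ on a disc $|t|<r$ with $r>1$. They tend to zero on $\{\tanh\beta a: a\in\supp\nu\}$. This set is infinite, so it has an accumulation point in $[-1,1]$, which lies inside the disc. By Vitali's theorem $\psi_n\to0$ on the whole disc, and in particular for every real $h_i$.

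After $k$ steps, $\psi_n\to0$ pointwise on $\R^k$. The difference in the statement is within $2\prob(A^c)$ of $\psi_n(h)$. Use \eqref{eqn: A} and let $K\to\infty$.
\end{proof}

The main theorem is the following. Its proof is in Section \ref{sec: proof main}.

\begin{thm}
\label{thm: main}
Let $0<\beta<\infty$.
\begin{enumerate}
\item[(i)] If $\nu$ has infinite support, then every limiting ROSt is stochastically stable. More precisely, for any systems with $|W_n|\to\infty$, any $\lambda>0$ and any functions $F_n$ of $s$ replicas with $|F_n|\leq1$,
\begin{equation}
\label{eqn: TV}
\lim_{n\to\infty}\Big(\E\langle F_n\rangle^{\lambda X_{W_n}}-\E\langle F_n\rangle_J\Big)=0\ .
\end{equation}
\item[(ii)] If $\nu\neq\delta_0$ has finite support, then for every $d\geq1$ there are volumes $\Lambda_n\to\Z^d$ and boundary conditions independent of the couplings for which the ROSt of the overlap over all edges converges to a limit that is not stochastically stable.
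\end{enumerate}
\end{thm}

For metastates, stability holds at fixed couplings. The periodic case of the corollary, with $\nu$ continuous and of full support, is \cite[Theorem 4.3]{AD}.

\begin{cor}
\label{cor: meta}
Suppose that $\nu$ has infinite support. For every $\beta$ and every metastate, periodic or not, $Q_J$ is stochastically stable for almost every $J$.
\end{cor}
\begin{proof}
Let $\chi\geq0$ be a bounded continuous function of finitely many couplings, with $\E\chi=1$. Theorem \ref{thm: ls} remains true with the factor $\chi(J)$ inside both expectations. Indeed, one multiplies $f_n$ by $\chi/\sup\chi$, and adds to $A$ the requirement that $\chi$ does not depend on any $J_{e_i}$. That requirement holds with probability tending to one. The proof of Theorem \ref{thm: main}(i) then applies with the same factor, and shows that $\int\chi(J)\,Q_J\,\nu(dJ)$ is stable.

The map $\Phi_\lambda$ commutes with mixtures of laws. Letting $\chi$ vary, we get $\Phi_\lambda Q_J=Q_J$ for almost every $J$, simultaneously for all rational $\lambda$. Continuity of \eqref{eqn: cavity} in $\lambda$ extends this to all $\lambda$.
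\end{proof}

\subsection{Pure states and ROSt's}

The sampling measure of a stable ROSt is either a point mass or has infinite-dimensional support \cite[Theorem 1.7]{ArCh}. For the EA model a quantitative version holds even when stability fails. Let $N_\mu(\varepsilon,\delta)$ be the least number of open balls of radius $\varepsilon$ whose union has $\mu$-measure greater than $1-\delta$.

\begin{thm}
\label{thm: power}
Suppose that $\nu$ is not a point mass, and let $\mu$ be the sampling measure of a limiting ROSt. Almost surely, either $\mu$ is a point mass, or there is an $\varepsilon>0$ such that
\begin{equation}
\label{eqn: power}
\liminf_{\delta\to0}\frac{\log N_\mu(\varepsilon,\delta)}{\log(1/\delta)}>0\ .
\end{equation}
\end{thm}

The proof is in Section \ref{sec: proof power}. The power law cannot be improved in this generality, as explained at the end of Section \ref{sec: proof main}.

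Consider now a periodic metastate, and a state $\Gamma=\sum_\alpha w_\alpha\rho_\alpha$ with a finite or countable decomposition into pure states, ordered so that $w_1\geq w_2\geq\cdots$. The overlap $R$ is a tail function, and a product of two pure states has a trivial tail \cite[Theorems 7.7 and 7.19]{Georgii}. Hence $R$ is $\rho_\alpha\times\rho_{\alpha'}$-almost surely equal to a constant $\rho_\alpha\cdot\rho_{\alpha'}$. As in \cite[Section 4.2]{AD}, two of these pure states are called {\it congruent} if they have the same overlap with every $\rho_\alpha$.

\begin{cor}
\label{cor: weights}
Suppose that $\nu$ is not a point mass, and let $\kappa_J$ be a periodic metastate. For $\nu(dJ)\kappa_J(d\Gamma)$-almost every $\Gamma$ with a finite or countable decomposition, either all its pure states are congruent, or there is a $C<\infty$ such that
\[
\sum_{\alpha>n}w_\alpha\geq n^{-C}\qquad\text{for all large } n\ .
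\]
In particular, $\Gamma$ is not a finite mixture containing two incongruent pure states.
\end{cor}
\begin{proof}
The matrix $(\rho_\alpha\cdot\rho_{\alpha'})$ is a limit of Gram matrices of edge correlations. It is therefore the Gram matrix of some vectors $v_\alpha$, and $v_\alpha=v_{\alpha'}$ exactly when the two states are congruent. Given $(J,\Gamma)$, the sampling measure is $\mu=\sum_\alpha w_\alpha\delta_{v_\alpha}$. We have $N_\mu(\varepsilon,\delta)\leq n$ whenever $\delta>\sum_{\alpha>n}w_\alpha$. The claim now follows from \eqref{eqn: power}.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}
\label{sec: proof main}

\subsection{Infinite support}

Fix $k$. With probability tending to one, the edges $e_1,\dots,e_k$ are distinct. On that event, reweighting by $e^{\lambda X_k}$ replaces $J$ by $J[h]$, where
\[
h_i=J_{e_i}+\frac{\lambda g_i}{\beta\sqrt k}\ .
\]
This vector $h$ is independent of the sampled edges, of the remaining couplings and of $\pi$, and its law $\vartheta$ does not depend on $n$. Hence
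\[
\E\langle F_n\rangle^{\lambda X_k}=\int\E\langle F_n\rangle_{J[h]}\ \vartheta(dh)+o(1)=\E\langle F_n\rangle_J+o(1)\ ,
\]
by Theorem \ref{thm: ls} and bounded convergence. By Lemma \ref{lem: gauss}, the upper limit of the absolute difference in \eqref{eqn: TV} is at most $2s^2\lambda^2e^{8\lambda^2}/\sqrt k$. Letting $k\to\infty$ proves \eqref{eqn: TV}.

Take $F_n$ to be a fixed continuous function of the overlaps. Then \eqref{eqn: TV} says that the law of $Q^{W_n}$ and its image under $\Phi_\lambda$ have the same limit. Since $\Phi_\lambda$ is continuous, it fixes this limit. This proves (i).

\subsection{Finite support}

The example has infinitely many states, each of one of two types. The couplings that occur under $\nu$ do not alter the proportions of the two types, but a Gaussian field does. We use the following invariance property of Poisson-Dirichlet weights; see \cite{BS} and \cite[Theorem 2.6]{PanBook}.

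\begin{lem}
\label{lem: PD}
Let $(w_\alpha)$ have the Poisson-Dirichlet law $PD(\zeta)$, $0<\zeta<1$. Let $(Z_\alpha,Y_\alpha)$ be i.i.d.\ and independent of $(w_\alpha)$, with $Z_\alpha>0$ and $\E Z_\alpha<\infty$. Normalize the weights $w_\alpha Z_\alpha$ and arrange them in decreasing order. The new weights have law $PD(\zeta)$. The accompanying marks $Y_\alpha$ are independent of them, and are i.i.d.\ with the law of $Y_1$ under the change of density $Z_1^\zeta/\E Z_1^\zeta$.
\end{lem}

\paragraph{The volumes.}
Let $\Lambda_n$ be the union of a centered box, whose volume tends to infinity but is $o(n)$, and a set $I_n$ of $n$ vertices at distance at least $3$ from each other and from the box. The graph consists of the edges with an endpoint in $\Lambda_n$, and $\partial$ is the outer vertex boundary. All boundary spins are set to $+1$, except for one neighbor of each $x\in I_n$, whose spin we call $b_x$. The box is then independent of the rest and contains a vanishing fraction of the edges, so we ignore it.

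For $x\in I_n$, let $J_x$ be the coupling to the exceptional neighbor and $K_x$ the sum of the other $2d-1$ couplings at $x$. Summing over $\sigma_x$ gives the weight
\[
2\cosh\beta(J_xb_x+K_x)=2\cosh(\beta J_x)\cosh(\beta K_x)\,(1+a_xb_x)\ ,
\]
where $a_x=\tanh(\beta J_x)\tanh(\beta K_x)$. The variable $a_x$ takes values in a finite set $\mathcal A\subset(-1,1)$.

Given $b_x$, the exceptional edge variable has mean $\tanh\beta(J_x+b_xK_x)$, and each of the others has mean $\tanh\beta(K_x+b_xJ_x)$. Write this vector of $2d$ means as $y_x+b_xz_x$. The vectors $y_x,z_x\in\R^{2d}$ are functions of the couplings at $x$, and $z_x\neq0$ if $J_x\neq0$. Since $\nu\neq\delta_0$, there is an $a_0\in\mathcal A$ with
\begin{equation}
\label{eqn: a0}
\prob(a_x=a_0,\ z_x\neq0)>0\ .
\end{equation}

\paragraph{The two types.}
Fix $\zeta\in(0,1)$. For $\xi\in(-1,1)$, set
\[
f_a(\xi)=(1+a\xi)^\zeta\ ,\qquad g(\xi)=(\xi+a_0)(1+a_0\xi)^{\zeta-1}\ .
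\]
We claim that $g$ is not a linear combination of the $f_a$ with $a\in\mathcal A\cup\{0\}$. All these functions continue analytically to the upper half-plane, where the $f_a$ are bounded by $(1+|\xi|)^\zeta$. If $a_0\neq0$, then $g$ is unbounded near $-1/a_0$, because $a_0-1/a_0\neq0$. If $a_0=0$, then $g(\xi)=\xi$ grows too fast at infinity. This proves the claim.

Point evaluations span the dual of a finite-dimensional space of functions. So some finitely supported signed measure on $(-1,1)$ annihilates all these $f_a$ but not $g$. It has total mass zero, since $f_0=1$. Normalize its positive and negative parts, and average each with the uniform law on $\{-1/2,1/2\}$. We obtain non-degenerate probability measures $p_1,p_2$ with
\begin{equation}
\label{eqn: match}
\int f_a\,dp_1=\int f_a\,dp_2\quad(a\in\mathcal A)\ ,\qquad\int g\,dp_1\neq\int g\,dp_2\ .
\end{equation}

\paragraph{The boundary condition.}
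Let $(w_\alpha)$ be $PD(\zeta)$. Independently for each $\alpha$, choose a type $\tau_\alpha$ uniformly in $\{1,2\}$, and then i.i.d.\ variables $(\xi_{\alpha,x})_{x\in I_n}$ with law $p_{\tau_\alpha}$. All of these are independent of $J$. The law of the spins $b_x$ is
\[
\pi(b)=\sum_\alpha w_\alpha\prod_{x\in I_n}\frac{1+\xi_{\alpha,x}b_x}2\ .
\]
The Gibbs measure is a mixture over $\alpha$, with weights proportional to $w_\alpha\prod_x(1+a_x\xi_{\alpha,x})$. Within the component $\alpha$, the spins attached to different $x$ are independent, and $b_x$ has mean
\[
\hat b(a_x,\xi_{\alpha,x})\ ,\qquad\text{where }\ \hat b(a,\xi)=\frac{\xi+a}{1+a\xi}\ .
\]

Apply Lemma \ref{lem: PD} conditionally on $J$. After reordering, the weights are again $PD(\zeta)$ and the marks are i.i.d. The probability of type $\tau$ becomes proportional to $\prod_x\int f_{a_x}dp_\tau$. By \eqref{eqn: match} it is still $1/2$, whatever the couplings. Given the type, the $\xi_{\alpha,x}$ are independent with laws $p_\tau^{a_x}$, where $p_\tau^a$ is the probability measure proportional to $f_a\,p_\tau$.

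\paragraph{The limit.}
Let $\mathcal H$ be the Hilbert space of $\R^{2d}$-valued functions of the couplings at one site $x$, with inner product $\theta\cdot\theta'=\frac1{2d}\E\sum_{j\leq 2d}\theta^{(j)}\theta'^{(j)}$. Define $\theta_\tau\in\mathcal H$ and $c_\tau\geq0$ by
\[
\theta_\tau=y_x+z_x\int\hat b(a_x,\xi)\,p_\tau^{a_x}(d\xi)\ ,\qquad c_\tau^2=\frac1{2d}\,\E\Big[|z_x|^2\Var_{p_\tau^{a_x}}\hat b(a_x,\cdot)\Big]\ .
\]
When $a_x=a_0$, the integral in $\theta_\tau$ equals $\int g\,dp_\tau\big/\int f_{a_0}dp_\tau$. So \eqref{eqn: a0} and \eqref{eqn: match} give $\theta_1\neq\theta_2$. Also $c_\tau>0$, since $p_\tau$ is non-degenerate and $\hat b(a,\cdot)$ is injective.

The reordered weights and types are independent of $J$. Conditionally on them, and on the components from which the replicas are drawn, the overlap is an average of i.i.d.\ terms indexed by $x$. It converges to $\theta_{\tau_\alpha}\cdot\theta_{\tau_{\alpha'}}$ for replicas in components $\alpha\neq\alpha'$, and to $\|\theta_{\tau_\alpha}\|^2+c_{\tau_\alpha}^2$ for two replicas in the same component. The ROSt therefore converges, and the limit has sampling measure
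\begin{equation}
\label{eqn: example}
\mu=\sum_\alpha w_\alpha\delta_{v_\alpha}\ ,\qquad v_\alpha=\theta_{\tau_\alpha}+c_{\tau_\alpha}\phi_\alpha\ .
\end{equation}
Here the $\phi_\alpha$ are orthonormal and orthogonal to $\mathcal H$, and the types are i.i.d.\ uniform and independent of the weights.

\paragraph{Instability.}
List the atoms of a sampling measure by decreasing weight, and let $\Theta$ be the limit of the squared norm of the average of the first $m$ atoms, as $m\to\infty$. This quantity is invariant under isometries. For \eqref{eqn: example}, it equals the constant $\|\theta_1+\theta_2\|^2/4$.

Now apply \eqref{eqn: cavity}, and condition on $\ell(\theta_1)$ and $\ell(\theta_2)$. The variables $\ell(\phi_\alpha)$ are i.i.d.\ standard Gaussian, so Lemma \ref{lem: PD} applies again. The reordered types are i.i.d., and the probability $q$ of type $1$ satisfies
\[
\log\frac q{1-q}=\zeta\lambda\,\ell(\theta_1-\theta_2)+\text{const}\ .
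\]
Since $\theta_1\neq\theta_2$, the law of $q$ has no atoms. The new value of $\Theta$ is $\|q\theta_1+(1-q)\theta_2\|^2$, a non-constant polynomial in $q$, so its law has no atoms either. Thus $\Phi_\lambda$ changes the law of the ROSt for every $\lambda>0$. This proves (ii). \qed

\medskip
The construction with $p_1=p_2$ works for every $\nu\neq\delta_0$. It gives well-separated atoms with $PD(\zeta)$ weights, for which $\sum_{\alpha>n}w_\alpha$ is of order $n^{1-1/\zeta}$. For small $\varepsilon$, the limit in \eqref{eqn: power} is then $\zeta/(1-\zeta)$, which can be any positive number.

\section{Proof of Theorem \ref{thm: power}}
\label{sec: proof power}

We resample the couplings one edge at a time. This leaves the law of the ROSt unchanged. On the other hand, if there are too few states, a long run of the resampling concentrates the weight near a single one. Running the evolution for a long time is also the idea behind the study of competing particles in \cite{RA}. The representation of the limit below follows Panchenko \cite{PanSpin}.

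\subsection{The limit array}

Pass to a subsequence along which the array $(J_{e_i},\sigma^l_{e_i})_{i,l\geq1}$ converges in law. The limit is exchangeable separately in $i$ and in $l$. By the Aldous-Hoover theorem \cite{Aldous}, it can be written as
\[
\big(j(\omega,y_i),\ \varsigma(\omega,u_l,y_i,z_{il})\big)_{i,l\geq1}\ ,
\]
where $\omega,u_l,y_i,z_{il}$ are independent and uniform on $[0,1]$. The first coordinate involves neither $u_l$ nor $z_{il}$, because it is the same for all $l$. Put $m(u,y)=\int_0^1\varsigma(\omega,u,y,z)\,dz$, with $\omega$ left implicit.

In finite volume, $k^{-1}\sum_{i\leq k}\sigma^l_{e_i}\sigma^{l'}_{e_i}$ is within $k^{-1/2}$ of $R^{W}(\sigma^l,\sigma^{l'})$ in $L^2$. In the limit array, for $l\neq l'$, it converges as $k\to\infty$ to $\int m(u_l,y)m(u_{l'},y)\,dy$. So the overlaps converge jointly with the array. We may take $\mu$ to be the image of $du$ under the map $u\mapsto m(u,\cdot)\in L^2[0,1]$.

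We measure the spread of $\mu$ by
\[
\mathcal V(\mu)=\tfrac12\,\mu^{\otimes2}\big(\|v^1-v^2\|^2\big)\ ,\qquad\mathcal U(\mu)=\tfrac14\,\mu^{\otimes4}\Big(\big((v^1-v^2)\cdot(v^3-v^4)\big)^2\Big)\ .
\]
These are the trace and the squared Hilbert-Schmidt norm of the covariance operator of $\mu$. Hence $\mathcal U\leq\mathcal V^2\leq\mathcal V\leq1$, and $\mathcal U(\mu)=0$ only if $\mu$ is a point mass. Unlike $\mathcal V$, the quantity $\mathcal U$ involves only overlaps of distinct replicas.

Fix $I=[-K,K]$ such that $\nu\{-K,K\}=0$ and $\nu_I=\nu(\cdot\,|\,I)$ is non-degenerate. Let $J_1',J_2',\dots$ be i.i.d.\ with law $\nu_I$, independent of everything else. Define
\[
t(a,b)=1_{\{a\in I\}}\tanh\beta(b-a)\ ,\qquad t_i=t\big(j(\omega,y_i),J_i'\big)\ ,
\]
so that $|t_i|\leq t_*:=\tanh2\beta K<1$. Set
\[
Y_i(u)=\log\big(1+t_i\,m(u,y_i)\big)\ ,\qquad Z_k(u)=\exp\sum_{i\leq k}Y_i(u)\ .
\]
In this section, $\langle\cdot\rangle_k$ denotes the average for the probability measure proportional to $Z_k(u)\,du$. Let $\mu_k$ be the image of that measure in $L^2[0,1]$, so that $\mu_0=\mu$.

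\begin{lem}
\label{lem: stationary}
The sequence $(\mathcal U(\mu_k))_{k\geq0}$ is stationary.
\end{lem}
\begin{proof}
In finite volume, define $J^{(0)}=J$. Obtain $J^{(i)}$ from $J^{(i-1)}$ by replacing the coupling at $e_i$ with $J_i'$ if it lies in $I$, and doing nothing otherwise. Each step preserves the product law, so $(J^{(k)})$ is a stationary Markov chain, independent of $\pi$. Let $F$ be the polynomial in the overlaps of four replicas that appears in $\mathcal U$. Then the sequence $(\langle F\rangle_{J^{(k)}})_{k\geq0}$ is stationary. It remains to show that its finite-dimensional distributions converge to those of $(\mathcal U(\mu_k))$.

With probability tending to one, $e_1,\dots,e_k$ are distinct. In that case
\[
\langle F\rangle_{J^{(k)}}=\frac{\big\langle F\prod_{l\leq4}\Xi_k(\sigma^l)\big\rangle_J}{\langle\Xi_k\rangle_J^4}\ ,\qquad\Xi_k(\sigma)=\prod_{i\leq k}\big(1+t(J_{e_i},J_i')\,\sigma_{e_i}\big)\ ,
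\]
and $(1-t_*)^k\leq\Xi_k\leq2^k$. Replace each of the two Gibbs averages by an empirical mean over $P$ disjoint groups of replicas. The error is $O(P^{-1/2})$ in $L^2$, uniformly in $n$. For fixed $P$, the empirical means converge in law to those of the limit array, jointly for finitely many $k$, since $t$ is almost everywhere continuous. As $P\to\infty$, the law of large numbers in the limit array integrates out the variables $u_l$ and $z_{il}$. Integration over the $z_{il}$ turns $\Xi_k(\sigma^l)$ into $Z_k(u_l)$, so the ratio converges to $\mathcal U(\mu_k)$.
\end{proof}

\subsection{Concentration of the weight}

Call $\mu$ {\it thin} if the lower limit in \eqref{eqn: power} is zero for every $\varepsilon>0$. This is a property of $\omega$. Write $\E_\omega$ for the expectation given $\omega$, and put
\[
\eta(\omega)=\Leb\{y: j(\omega,y)\notin I\}\ .
\]
Note that $\E\eta=\nu(I^c)$.

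\begin{lem}
\label{lem: thin}
If $\mu$ is thin, then
\[
\liminf_{k\to\infty}\frac1k\sum_{i=0}^{k-1}\E_\omega\mathcal V(\mu_i)\leq\eta(\omega)\ .
\]
\end{lem}
\begin{proof}
Fix $\omega$. The random functions $Y_i$ are i.i.d.\ and bounded by $L=-\log(1-t_*)$. Let $\gamma(u)=\E_\omega Y_1(u)$, and let $\gamma^*$ be the essential supremum of $\gamma$. Put
\[
A_i=\int Z_i(u)\,du\ ,\qquad\widetilde A_i=\int Z_i(u)\,e^{-i\gamma(u)}\,du\ .
\]
Below, $C$ denotes constants that depend only on $t_*$.

Fix $\varepsilon\in(0,1)$. By thinness, there are arbitrarily small $\delta$ for which $k=\lfloor\log(1/\delta)/(2L)\rfloor$ and $N=N_\mu(\varepsilon,\delta)$ satisfy
\[
\delta\leq e^{-2Lk}\ ,\qquad\log(N+1)\leq\varepsilon^2k\ .
\]
We consider only such $k$, and take them large.

\medskip\noindent{\it Step 1: the fluctuations contribute little.} We show that
\begin{equation}
\label{eqn: step1}
\E_\omega\log\widetilde A_i\leq C\varepsilon k\qquad\text{for all } i\leq k\ .
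\end{equation}
Apart from a set of measure less than $\delta$, the interval $[0,1]$ splits into at most $N$ sets $B$, on each of which $u\mapsto m(u,\cdot)$ has diameter at most $2\varepsilon$. The exceptional set contributes at most $\delta e^{2Lk}\leq1$ to $\widetilde A_i$. Choose $u_B\in B$, and for $u\in B$ set
\[
r_p(u)=\big(Y_p(u)-\gamma(u)\big)-\big(Y_p(u_B)-\gamma(u_B)\big)\ .
\]
These variables are independent in $p$, centered, and bounded by $4L$. Since
\[
|Y_p(u)-Y_p(u_B)|\leq\frac{|m(u,y_p)-m(u_B,y_p)|}{1-t_*}\ ,
\]
their variance is at most $C\varepsilon^2$. Hence $\E_\omega e^{r_p(u)}\leq e^{C\varepsilon^2}$. We have $\widetilde A_i\leq1+e^{M_i}S_i$, where
\[
M_i=\max\Big\{0,\ \max_B\sum_{p\leq i}\big(Y_p(u_B)-\gamma(u_B)\big)\Big\}\ ,\qquad S_i=\sum_B\int_B\exp\Big(\sum_{p\leq i}r_p(u)\Big)du\ .
\]
Hoeffding's bound on the maximum gives $\E_\omega M_i\leq L\sqrt{2k\log(N+1)}\leq C\varepsilon k$. Also $\E_\omega S_i\leq e^{C\varepsilon^2k}$. Now \eqref{eqn: step1} follows from $\log\widetilde A_i\leq M_i+\log(1+S_i)$ and Jensen's inequality. In particular,
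\begin{equation}
\label{eqn: upper}
\E_\omega\log A_k\leq k\gamma^*+C\varepsilon k\ .
\end{equation}

\medskip\noindent{\it Step 2: the weight moves to the states of largest drift.} The set $\{\gamma>\gamma^*-\varepsilon\}$ has some measure $a>0$. Restricting the integral $A_i$ to this set and using Jensen's inequality, we get
\[
\E_\omega\log A_i\geq i(\gamma^*-\varepsilon)+\log a\ .
\]
Since $\langle e^{-i\gamma}\rangle_i=\widetilde A_i/A_i$, Jensen's inequality also gives $i\langle\gamma\rangle_i\geq\log A_i-\log\widetilde A_i$. Together with \eqref{eqn: step1}, this yields
\[
\E_\omega\langle\gamma\rangle_i\geq\gamma^*-C\sqrt\varepsilon\qquad\text{for }\sqrt\varepsilon\,k\leq i\leq k\ ,
\]
once $k$ is large. For smaller $i$ we use $\langle\gamma\rangle_i\geq\gamma^*-2L$. Therefore
\begin{equation}
\label{eqn: drift}
\sum_{i=0}^{k-1}\E_\omega\langle\gamma\rangle_i\geq k\big(\gamma^*-C\sqrt\varepsilon\big)\ .
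\end{equation}

\medskip\noindent{\it Step 3: spread produces extra growth.} The second derivative of the logarithm is at most $-1/4$ on $(0,2]$. Thus
\[
\log\frac{A_{i+1}}{A_i}=\log\big\langle1+t_{i+1}m(\cdot,y_{i+1})\big\rangle_i\geq\langle Y_{i+1}\rangle_i+\frac{t_{i+1}^2}8\Var_i m(\cdot,y_{i+1})\ ,
\]
where $\Var_i$ is the variance under $\langle\cdot\rangle_i$. Because $\nu_I$ is non-degenerate and $I$ is compact,
\[
c:=\frac18\min_{a'\in I}\int\tanh^2\beta(b-a')\,\nu_I(db)>0\ .
\]
Moreover $\Var_im(\cdot,y)\leq1$ and $\int\Var_im(\cdot,y)\,dy=\mathcal V(\mu_i)$. Averaging first over $(y_{i+1},J'_{i+1})$, we obtain
\[
\E_\omega\log\frac{A_{i+1}}{A_i}\geq\E_\omega\langle\gamma\rangle_i+c\,\big(\E_\omega\mathcal V(\mu_i)-\eta\big)\ .
\]
Sum over $i<k$, recalling that $A_0=1$, and compare with \eqref{eqn: upper} and \eqref{eqn: drift}. This gives
\[
\frac1k\sum_{i=0}^{k-1}\E_\omega\mathcal V(\mu_i)\leq\eta+\frac{C\sqrt\varepsilon}c
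\]
for arbitrarily large $k$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Conclusion}

By Lemma \ref{lem: stationary} and Birkhoff's theorem, the averages $k^{-1}\sum_{i<k}\mathcal U(\mu_i)$ converge almost surely. Their limit $\overline{\mathcal U}$ is the conditional expectation of $\mathcal U(\mu)$ given the invariant events. In particular, for every $b>0$,
\[
\E\big[\mathcal U(\mu)\,1_{\{\overline{\mathcal U}<b\}}\big]=\E\big[\overline{\mathcal U}\,1_{\{\overline{\mathcal U}<b\}}\big]\leq b\ .
\]
Let $\mathcal T$ be the event that $\mu$ is thin. Bounded convergence, the inequality $\mathcal U\leq\mathcal V$ and Lemma \ref{lem: thin} give $\E_\omega\overline{\mathcal U}\leq\eta$ on $\mathcal T$. By Markov's inequality,
\[
\E\big[\mathcal U(\mu)\,1_{\mathcal T}\big]\leq b+\prob\big(\mathcal T\cap\{\overline{\mathcal U}\geq b\}\big)\leq b+\frac{\nu(I^c)}b\ .
\]
The left side depends on neither $K$ nor $b$. Let $K\to\infty$ and then $b\to0$. We conclude that $\mu$ is almost surely a point mass on $\mathcal T$, which is the statement of the theorem. \qed

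\begin{thebibliography}{99}

\bibitem{AC} Aizenman M., Contucci P., On the stability of the quenched state in mean field spin glass models, {\it J. Stat. Phys.} {\bf 92} (1998) pp. 765-783.

\bibitem{AW} Aizenman M., Wehr J., Rounding effects of quenched randomness on first-order phase transitions, {\it Comm. Math. Phys.} {\bf 130} (1990) pp. 489-528.

\bibitem{Aldous} Aldous D., Exchangeability and related topics, in {\it \'Ecole d'\'et\'e de Probabilit\'es de Saint-Flour XIII}, Lecture Notes in Mathematics {\bf 1117}, Springer (1985) pp. 1-198.

\bibitem{ArCh} Arguin L.-P., Chatterjee S., Random Overlap Structures: properties and applications to spin glasses, {\it Prob. Th. Rel. Fields} {\bf 156} (2013) pp. 375-413; arXiv:1011.1823.

\bibitem{AD} Arguin L.-P., Damron M., Short-range spin glasses and Random Overlap Structures, {\it J. Stat. Phys.} {\bf 143} (2011) pp. 226-250; arXiv:1010.2677.

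\bibitem{ANS} Arguin L.-P., Newman C.M., Stein D.L., Thermodynamic identities and symmetry breaking in short-range spin glasses, {\it Phys. Rev. Lett.} {\bf 115} (2015) 187202.

\bibitem{BS} Bolthausen E., Sznitman A.-S., On Ruelle's probability cascades and an abstract cavity method, {\it Comm. Math. Phys.} {\bf 197} (1998) pp. 247-276.

\bibitem{CG} Contucci P., Giardin\`a C., Spin-glass stochastic stability: a rigorous proof, {\it Ann. Henri Poincar\'e} {\bf 6} (2005) pp. 915-923.

\bibitem{DS} Dovbysh L., Sudakov V., Gram-de Finetti matrices, {\it J. Soviet Math.} {\bf 24} (1982) pp. 3047-3054.

\bibitem{ES} Efron B., Stein C., The jackknife estimate of variance, {\it Ann. Statist.} {\bf 9} (1981) pp. 586-596.

\bibitem{GP} Galicza P., Pete G., Sparse reconstruction in spin systems I: iid spins, {\it Israel J. Math.} {\bf 262} (2024).

\bibitem{Georgii} Georgii H.-O., {\it Gibbs Measures and Phase Transitions}, 2nd ed., de Gruyter (2011).

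\bibitem{NRS} Newman C.M., Read N., Stein D.L., Proof of single-replica equivalence in short-range spin glasses, arXiv:2207.10208.

\bibitem{NS} Newman C.M., Stein D.L., Metastates, translation ergodicity, and simplicity of thermodynamic states in disordered systems: an illustration, in {\it New Trends in Mathematical Physics}, ed. V. Sidoravicius, Springer (2009) pp. 643-652.

\bibitem{PanDS} Panchenko D., On the Dovbysh-Sudakov representation result, {\it Elect. Comm. Prob.} {\bf 15} (2010) pp. 330-338.

\bibitem{PanSpin} Panchenko D., Spin glass models from the point of view of spin distributions, {\it Ann. Probab.} {\bf 41} (2013) pp. 1315-1361.

\bibitem{PanBook} Panchenko D., {\it The Sherrington-Kirkpatrick Model}, Springer (2013).

\bibitem{Read} Read N., Structural analysis of Gibbs states and metastates in short-range classical spin glasses: indecomposable metastates, dynamically-frozen states, and metasymmetry, arXiv:2406.13071.

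\bibitem{RA} Ruzmaikina A., Aizenman M., Characterization of invariant measures at the leading edge for competing particle systems, {\it Ann. Probab.} {\bf 33} (2005) pp. 82-113.

\end{thebibliography}
\end{document}
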